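\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title[Injectivity for log canonical pairs]{Injectivity theorem for log canonical pairs with arbitrary singular metrics and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bD}{\mathbf D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
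\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove an injectivity theorem of Koll\'ar--Enoki type for log canonical pairs, twisted by pseudo-effective line bundles whose metrics have arbitrary singularities. It contains the theorems of Fujino--Matsumura and Zhou--Zhu, which allow no log canonical boundary, and those of Cao--P\u aun and Chan--Choi--Matsumura, which need smooth metrics or normal crossing singularities. It applies to the cohomology of each higher direct image, and hence to singular log canonical K\"ahler spaces. The multiplier ideal sheaf has to be replaced by a coherent adjoint ideal sheaf, which we construct for every quasi-plurisubharmonic weight. Torsion-freeness, vanishing, and generic vanishing theorems follow.
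\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Koll\'ar's injectivity theorem \cite{Kol} extends the Kodaira vanishing theorem to semiample line bundles, and it has been generalized in two directions. Mixed Hodge theory permits a log canonical boundary (see \cite{EV}, \cite{Amb}, \cite{Fuj11}). The theory of harmonic forms, first applied to the problem by Enoki \cite{Eno}, permits K\"ahler manifolds and singular Hermitian metrics. Our starting point is the following result in the second direction.

\begin{thm}[{Fujino--Matsumura \cite[Theorem A]{FM}}]\label{thmFM}
Let $F$ and $M$ be line bundles on a compact K\"ahler manifold $X$, with a singular metric $h$ and a smooth metric $h_M$ respectively. Suppose that $0\le \ii\Theta_{h_M}(M)\le C\ii\Theta_h(F)$ for some $C>0$. Then each nonzero $s\in H^0(X,M)$ induces injections
$$
H^q(X,K_X\otimes F\otimes\cJ(h))\to H^q(X,K_X\otimes F\otimes M\otimes\cJ(h)).
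$$
\end{thm}

Matsumura \cite{Mat22} extended Theorem \ref{thmFM} to proper K\"ahler morphisms. Zhou and Zhu \cite[Theorem 2.1]{ZZ} allowed $h_M$ to be singular and removed its semipositivity (see also \cite{CDM}, \cite{QZ}). In these results $h$ is arbitrary, but there is no log canonical boundary.

Fujino conjectured that Enoki's theorem remains true after adding a simple normal crossing divisor $D$ to $K_X$. Following \cite{Mat19} and \cite{CC}, this was proved by Cao and P\u aun \cite{CP} and by Chan, Choi, and Matsumura \cite{CCM1}. The strongest version known to us is \cite{CCM2}, which covers proper K\"ahler morphisms and simple normal crossing spaces. There the metrics must have analytic singularities along a divisor that has normal crossings with $D$.

In this paper we prove one theorem containing both groups of results, with no assumption on the singularities of the metrics. The first obstacle is the statement. The obvious candidate, with coefficients in $K_X(D)\otimes F\otimes\cJ(h)$, is false (Example \ref{ex1}). The analytic adjoint ideal of Guenancia \cite{Gue} need not be coherent \cite{GL}, and it does not give a true statement either (Example \ref{ex2}).

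The paper has three parts. We first construct a coherent ideal sheaf that records the singularities of $h$ on every stratum of $D$ (Theorem \ref{thmAdj}). We then prove injectivity for this sheaf, on the cohomology of each higher direct image separately (Theorem \ref{thmA}). Finally, this form of the theorem gives injectivity for singular log canonical pairs and the other applications (Theorems \ref{thmB}--\ref{thmE}).

\subsection{Main results}
Complex spaces are reduced. A singular Hermitian metric is written locally as $h=e^{-\varphi}$, and its weights $\varphi$ are always quasi-plurisubharmonic (quasi-psh). The multiplier ideal sheaf $\cJ(h)=\cJ(\varphi)$ consists of the germs $a$ with $|a|^2e^{-\varphi}$ integrable. We put $\cJ(-\infty)=0$.

Let $D$ be a reduced simple normal crossing divisor on a complex manifold $X$ of dimension $n$. A \emph{stratum} is a connected component of an intersection of components of $D$. The empty intersection $X$ is included. On a stratum $W$, the components of $D$ not containing $W$ cut out a divisor $D_W$, with local equation $\sigma_W$. Once the components are ordered, the Poincar\'e residue $\Res_W$ identifies $K_X(D)|_W$ with $K_W(D_W)$.

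\begin{defn}[Adjoint ideal sheaves]\label{defAdj}
Let $V$ be a union of strata and let $h=e^{-\varphi}$ be a singular metric on a line bundle $F$. For $0<\delta<\e$, let $\cJ_V^{\e,\delta}\subset\cO_V$ be the ideal of germs $a$ such that
$$
a|_W\in\cJ\bigl((1+\e)\varphi|_W+(1-\delta)\log|\sigma_W|^2\bigr)\quad\text{for every stratum }W\subset V.
$$
By Theorem \ref{thmAdj}, it is locally independent of $\e$ and $\delta$ when $\e$ is small. We denote the resulting sheaf by $\cJ_V(D,h)$, or by $\cJ(D,h)$ if $V=X$, and we put
$$
\cG(F,h):=K_X(D)\otimes F\otimes\cJ_V(D,h).
$$
\end{defn}

The most important case is $V=X$. Here is the main theorem.

\begin{theorema}[Enoki-type injectivity]\label{thmA}
Let $(X,\omega)$ be a K\"ahler manifold, and let $D$ and $V$ be as above. Let $g\colon X\to Y$ and $\pi\colon Y\to S$ be proper holomorphic maps of complex spaces, with $Y$ K\"ahler. Let $(F,h)$ and $(M,h_M)$ be line bundles on $X$ with singular metrics, and let $s\in H^0(X,M)$. Assume the following.
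\begin{itemize}
\item[(i)] $\ii\Theta_h(F)\ge0$.
\item[(ii)] For each $\e>0$ there is $C_\e>0$ with $\ii\Theta_{h_M}(M)\le C_\e\ii\Theta_h(F)+\e\omega$.
\item[(iii)] $|s|_{h_M}$ is locally bounded, and $s|_W\not\equiv0$ for every stratum $W\subset V$.
\end{itemize}
Then
$$
\times s\colon R^p\pi_*R^jg_*\cG(F,h)\to R^p\pi_*R^jg_*\cG(F\otimes M,hh_M)
$$
is injective for all $p$ and $j$. In particular, if $X$ is compact or holomorphically convex, then
$$
H^q(X,K_X(D)\otimes F\otimes\cJ(D,h))\to H^q(X,K_X(D)\otimes F\otimes M\otimes\cJ(D,hh_M))
$$
is injective for all $q$ whenever {\rm(i)--(iii)} hold with $V=X$.
\end{theorema}

\begin{rem}\label{remA}
(1) The last assertion is the case where $g$ is the identity and $\pi$ is the Remmert reduction.

(2) For $D=0$ we have $\cJ(D,h)=\cJ(h)$. So Theorem \ref{thmA} contains Theorem \ref{thmFM} and its extensions in \cite{Mat22} and \cite{ZZ}. Those results, like \cite{CCM2}, require (ii) with $\e=0$. For smooth metrics on a compact manifold, (ii) says only that $\ii\Theta_{h_M}(M)$ is nonpositive on the null vectors of $\ii\Theta_h(F)$.

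(3) Suppose that locally $\varphi=\sum c_i\log|t_i|^2+O(1)$, where $D+\sum\{t_i=0\}$ is reduced with simple normal crossings. Then $\cJ_V(D,h)=\cJ(h)\cO_V$ by Fubini's theorem. Hence we recover Fujino's conjecture and the injectivity theorems of \cite{CCM1} and \cite{CCM2}. Their simple normal crossing spaces are the case where $V$ is a divisor.
\end{rem}

Log canonical singularities need not be rational, so a theorem on the cohomology of a resolution does not automatically descend. The case $j=0$ of Theorem \ref{thmA} removes this difficulty.

Let $(Y,\Delta)$ be a log canonical pair, where $Y$ is a connected normal complex space and $\Delta\ge0$ is a $\mathbb Q$-divisor. Fix a projective log resolution $g\colon X\to Y$ and write
$$
g^*(K_Y+\Delta)=K_X+D+B-A.
$$
Here $D$ is the part with coefficient one, $B$ is the fractional part, and $A\ge0$ is integral and exceptional. Let $h_B$ be the singular metric defined by $B$. For a singular metric $h$ on a $\mathbb Q$-line bundle on $Y$, put
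$$
\cJ_g(\Delta,h):=g_*\bigl(\cO_X(A)\otimes\cJ(D,h_B\,g^*h)\bigr)\subset\cO_Y .
$$
The next theorem holds for each choice of $g$. We do not discuss whether the ideal depends on this choice. A curvature inequality on $Y$ means that the corresponding difference of potentials agrees almost everywhere with a psh function.

\begin{theorema}[Injectivity for singular log canonical pairs]\label{thmB}
Let $(Y,\Delta)$ be log canonical with $Y$ K\"ahler, and let $\pi\colon Y\to S$ be proper. Let $N$ and $M$ be line bundles on $Y$. Let $h$ and $h_M$ be singular metrics on $N-(K_Y+\Delta)$ and $M$ that satisfy {\rm(i)} and {\rm(ii)} on $Y$. Let $s\ne0$ be a section of $M$ with $|s|_{h_M}$ locally bounded, whose zero set contains no log canonical center. Then
$$
\times s\colon R^q\pi_*(N\otimes\cJ_g(\Delta,h))\to R^q\pi_*(N\otimes M\otimes\cJ_g(\Delta,hh_M))
$$
is injective for all $q$. If the weights of $h$ and $h_M$ are locally bounded, both ideals are equal to $\cO_Y$.
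\end{theorema}

Thus Fujino's conjecture holds on singular log canonical K\"ahler spaces. The next three results extend \cite[Theorems C, D, and E]{FM}. In them, $X$ is a K\"ahler manifold, $D$ and $V$ are as above, and $\ii\Theta_h(F)\ge0$.

\begin{theorema}[Koll\'ar-type torsion-freeness]\label{thmC}
Let $g\colon X\to Y$ be proper. Every associated subvariety of $R^jg_*\cG(F,h)$ is the image of a stratum contained in $V$.
\end{theorema}

\begin{theorema}[Koll\'ar-type vanishing]\label{thmD}
Let $g\colon X\to Y$ and $\pi\colon Y\to S$ be proper. Let $H$ be a $\pi$-ample line bundle with a smooth metric whose curvature is a K\"ahler form $\omega_Y$. If $\ii\Theta_h(F)\ge b\,g^*\omega_Y$ for some $b>0$, then $R^p\pi_*R^jg_*\cG(F,h)=0$ for all $p>0$ and all $j$.
\end{theorema}

\begin{theorema}[GV-sheaves]\label{thmE}
Let $X$ be compact and let $g\colon X\to A$ be a morphism to an Abelian variety. Then every $R^jg_*\cG(F,h)$ is a GV-sheaf. That is, for each $p$, the set of $L\in\operatorname{Pic}^0(A)$ with $H^p(A,R^jg_*\cG(F,h)\otimes L)\neq0$ has codimension at least $p$.
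\end{theorema}

\begin{prop}\label{propImp}
Theorem \ref{thmA} implies Theorems \ref{thmB}, \ref{thmC}, and \ref{thmD}. Theorem \ref{thmD} implies Theorem \ref{thmE}.
\end{prop}

The following local result justifies Definition \ref{defAdj} and is the basis of the proof of Theorem \ref{thmA}.

\begin{thm}[Residue sequences]\label{thmAdj}
On every relatively compact open subset of $X$ there is $\e_1>0$ such that $\cJ_V^{\e,\delta}$ is the same coherent ideal for all $0<\delta<\e\le\e_1$. Let $\cG_m\subset\cG(F,h)$ be the subsheaf of sections with zero residue on all strata in $V$ of codimension greater than $m$. Then $\cG_{-1}=0$, $\cG_n=\cG(F,h)$, and the residues give exact sequences
$$
0\to\cG_{m-1}\to\cG_m\to\cP_m:=\bigoplus_{W\subset V,\ \operatorname{codim}_XW=m}K_W\otimes F|_W\otimes\cJ(h|_W)\to0 .
$$
\end{thm}

For smooth $D$ this is the adjunction sequence
$$
0\to\cJ(h)(-D)\to\cJ(D,h)\to\cJ(h|_D)\to0 .
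$$
Guenancia \cite{Gue} proved such a sequence for his ideal when $e^\varphi$ is H\"older continuous, and the factor $1+\e$ comes from his definition. For analytic singularities, residue sequences along the strata are due to Chan \cite{Chan}.

\begin{thm}[Nakano semipositive twists]\label{thmNak}
Theorems \ref{thmA}, \ref{thmC}, \ref{thmD}, and \ref{thmE} remain true if the sheaves $\cG(\cdot,\cdot)$ are tensored with a Nakano semipositive vector bundle on $X$.
\end{thm}

Several ideas in the proof come from earlier work. Cohomology classes are represented by holomorphic forms, as in Enoki \cite{Eno} and Takegoshi \cite{Tak}. For singular metrics this representation is due to Demailly--Peternell--Schneider \cite{DPS}, Wu \cite{Wu}, and Qing--Zhou \cite{QZ}. We reprove it with the approximation scheme of \cite{DPS} and \cite{FM}, in order to control multiplication by $s$ under hypothesis (ii). The induction over the strata, with a leading term chosen orthogonal to the image of the connecting map, follows \cite{Mat19} and \cite{CCM1}. For $D=0$, the link between harmonic forms and the Leray filtration appears in \cite{Mat16} and \cite{QZ}.

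The main new points are the extension lemma behind Theorem \ref{thmAdj}, the restriction and residue formula for harmonic forms with an arbitrary weight (Proposition \ref{propRes}), and the simultaneous treatment of the filtration by strata and the Leray filtration.

Section \ref{sec2} lists the known results that we use. Section \ref{sec3} contains the proof of Theorem \ref{thmAdj} and the two examples. Proposition \ref{propImp} is proved in Section \ref{sec4}. Section \ref{sec5} studies harmonic forms, and Section \ref{sec6} proves Theorem \ref{thmA}. Section \ref{sec7} treats Theorem \ref{thmNak}.

\section{Preliminaries}\label{sec2}

Our general reference is \cite{Dem}. We write $P$ for the unit polydisc, $P'$ for the polydisc of radius $1/2$, and $d\lambda$ for Lebesgue measure.

For a coherent sheaf $\cF$ on $X$, let $\cA^q(\cF)$ be its tensor product over $\cO_X$ with the sheaf of smooth $(0,q)$-forms. By Malgrange's flatness theorem, $\cA^\bullet(\cF)$ is a fine resolution of $\cF$, and it is exact as a functor of $\cF$. For $F$-valued forms, $\{u,v\}_h$ denotes the form given locally by $u\wedge\overline v\,e^{-\varphi}$. Smooth functions on a complex space, and local potentials of a K\"ahler form on it, are restrictions from local embeddings.

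We use three standard facts about a psh function $\varphi$.
\begin{itemize}
\item (Ohsawa--Takegoshi \cite{OT}.) If $\varphi$ is psh on $P$, a holomorphic function $a$ on $P\cap\{z_1=0\}$ has an extension $\widetilde a$ with $\int_P|\widetilde a|^2e^{-\varphi}\le C\int_{z_1=0}|a|^2e^{-\varphi}$. The constant $C$ is independent of $a$ and $\varphi$.
\item (Strong openness, Guan--Zhou \cite{GZ}.) On a relatively compact set, $\cJ(\varphi)=\cJ((1+\e)\varphi)$ for small $\e>0$.
\item (Skoda.) The function $e^{-c\varphi}$ is locally integrable for small $c>0$. This holds for all $c>0$ if the Lelong numbers of $\varphi$ vanish.
\end{itemize}

\begin{thm}[{\cite[Theorem 2.3]{DPS}}]\label{thmDPS}
Let $e^{-\varphi}$ be a singular metric with $\ddbar\varphi\ge-c\omega$, and let $\Omega\Subset X$. Near $\overline\Omega$ there are singular metrics $e^{-\varphi_\nu}$, smooth outside nowhere dense analytic sets, such that $\varphi_\nu$ decreases to $\varphi$, the difference $e^{-\varphi}-e^{-\varphi_\nu}$ is locally integrable, and $\ddbar\varphi_\nu\ge-(c+\e_\nu)\omega$ with $\e_\nu\to0$.
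\end{thm}

The statement in \cite{DPS} is for compact $X$. The proof glues finitely many local approximations and applies to relatively compact subsets (see also \cite{Mat22}).

\begin{lem}\label{lemL2}
Let $(X,\omega)$ be K\"ahler and let $f=(f_1,\dots,f_N)$ be a proper holomorphic map from $X$ to a ball centered at $0\in\mathbb C^N$. Put $\Phi=\sum|f_l|^2$ and let $\Omega=\{\Phi<c\}\Subset X$. Let $Z$ be a nowhere dense analytic set near $\overline\Omega$.
\begin{itemize}
\item[(1)] There is a complete K\"ahler form on $\Omega\setminus Z$ with a bounded potential near each point of $\Omega$.
\item[(2)] Let $\omega'\ge\omega$ be a K\"ahler form on $\Omega\setminus Z$ with a bounded potential near each point of $\Omega$, and let $e^{-\kappa}$ be a singular metric on $F$. Each $\dbar$-closed $F$-valued $(n,q)$-form in $L^2(\Omega\setminus Z,\omega',\kappa)$ has a class in $H^q(\Omega,K_X\otimes F\otimes\cJ(\kappa))$. These classes are compatible with the inclusions between such spaces and with $\cA^\bullet$. The forms of class zero make up a weakly closed subspace.
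\end{itemize}
\end{lem}

\begin{proof}
Both parts are standard (see \cite[Section 3]{Fuj12}, \cite[Section 5]{Mat18}, and \cite{Mat22}), and we recall the arguments. For (1), take a quasi-psh function $\zeta<-e$ with logarithmic poles along $Z$ and smooth elsewhere. The required form is $C\omega+\ddbar\bigl(1/\log(-\zeta)-\log(c-\Phi)\bigr)$ with $C\gg0$.

For (2), consider the sheaves on $\Omega$ of $(n,q)$-forms $v$ such that $v$ and $\dbar v$ are locally $L^2$. They are fine, since $\omega'\ge\omega$. After adding a multiple of the bounded potential to $\kappa$, the estimates of \cite{Dem82} solve $\dbar$ by bounded operators on $U\setminus Z$ for small Stein sets $U$. So these sheaves resolve $K_X\otimes F\otimes\cJ(\kappa)$, and the \v Cech cocycle attached to a closed form depends continuously on the form. Finally, coherent cohomology on the holomorphically convex manifold $\Omega$ is Hausdorff (see \cite{Pri}, \cite{CDM}).
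\end{proof}

Recall also that $|v|^2_{\omega'}dV_{\omega'}\le|v|^2_\omega dV_\omega$ for an $(n,q)$-form $v$ when $\omega'\ge\omega$. Moreover, a $\dbar$-equation between locally $L^2$ forms extends across an analytic set \cite[Lemme 6.9]{Dem82}.

\section{Adjoint ideal sheaves}\label{sec3}

In this section we prove Theorem \ref{thmAdj}. The questions are local, and adding a smooth function to the weight changes nothing. So we work on $P$, with a psh function $\varphi\le0$ and with $D=\{\sigma=0\}$, where $\sigma=z_1\cdots z_r$. For $t=1/N$ with $N$ a positive integer, put
$$
d\mu_t:=\frac t\pi|z_1|^{2t-2}\,d\lambda .
$$
In the variable $z_1$, this is a radial probability measure on the unit disc. It concentrates at $0$ as $t\to0$, and under it $|z_1|^{2t}$ is uniformly distributed on $[0,1]$.

We begin with a known variant of the Ohsawa--Takegoshi theorem.

\begin{lem}\label{lemOT}
Let $\psi$ be psh on $P$. A holomorphic function $a$ on $P\cap\{z_1=0\}$ has an extension $a_t$ with $\int_P|a_t|^2e^{-\psi}d\mu_t\le C\int_{z_1=0}|a|^2e^{-\psi}$, where $C$ is independent of $t=1/N$.
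\end{lem}

\begin{proof}
Extend $a$ for the weight $\psi(\zeta^N,z_2,\dots,z_n)$, and average over the $N$-th roots of unity acting on $\zeta$. The result is a function of $z_1=\zeta^N$ and $z_2,\dots,z_n$. The direct image of $d\lambda$ is $\pi\,d\mu_t$.
\end{proof}

The next lemma extends a function from all components of $D$ at once.

\begin{lem}\label{lemExt}
Let $0<\e\le1$ and $0<\delta<\e/(5n)$. For $1\le i\le r$, let $a_i$ be a germ at $0$ on $D_i=\{z_i=0\}$ such that $|a_i|^2e^{-(1+2\e)\varphi}|\sigma/z_i|^{2\delta-2}$ is integrable on $D_i$. Suppose that $a_i=a_j$ on $D_i\cap D_j$. Then there is a germ $a$ with $a|_{D_i}=a_i$ for all $i$ such that $|a|^2e^{-(1+\e)\varphi}|\sigma|^{2\delta-2}$ is integrable.
\end{lem}

\begin{proof}
After rescaling, the hypotheses hold on $P$. Lemma \ref{lemOT} with $t\le\delta$ gives extensions $A_i$ of $a_i$ with
\begin{equation}\label{eqAi}
\int_P|A_i|^2e^{-(1+2\e)\varphi}|\sigma|^{2\delta-2}d\lambda<\infty .
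\end{equation}
Take a smooth function $\rho\ge0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The functions $\prod_{l\le r}\rho(|z_i/z_l|)$ have sum at least $1$ on $P\setminus D$. Divide them by their sum to get a partition of unity $\chi_1,\dots,\chi_r$. Put
$$
\widetilde a=\sum_i\chi_iA_i,\qquad v=\frac{\dbar\widetilde a}{\sigma}=\sum_{i,j}\frac{A_i-A_j}{\sigma}\,\chi_j\,\dbar\chi_i .
$$
Let $\psi=|z|^2+\sum_{l\le r}|z_l|^{2\delta}$. The derivatives of $\chi_i$ with respect to the $\log|z_l|$ are bounded. Hence $|\dbar\chi_i|^2\le C|\sigma|^{-2\delta}$ in the metric $\ddbar\psi$.

On the support of $\chi_j\dbar\chi_i$ we have $|z_i|,|z_j|\le2|\sigma|^{1/r}$. Since $A_i-A_j$ vanishes on $D_i\cap D_j$, it follows that $|A_i-A_j|\le C|\sigma|^{1/r}$ on the part of this support in $P'$. Put $\alpha=(1+\e)/(1+2\e)$. Then
\begin{align*}
&|A_i-A_j|^2e^{-(1+\e)\varphi}|\sigma|^{-2-2\delta}\\
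&\qquad=\Bigl(|A_i-A_j|^2e^{-(1+2\e)\varphi}|\sigma|^{2\delta-2}\Bigr)^{\alpha}
\Bigl(|A_i-A_j|^2|\sigma|^{-2-2\delta\frac{1+\alpha}{1-\alpha}}\Bigr)^{1-\alpha}.
\end{align*}
The first bracket is integrable by \eqref{eqAi}. The second is integrable on the set just considered, because $\delta(1+\alpha)/(1-\alpha)\le5\delta/\e<1/r$. By H\"older's inequality, $|v|^2e^{-(1+\e)\varphi}$ is integrable on $P'$, the norm being that of $\ddbar\psi$.

Apply H\"ormander's theorem on the pseudoconvex set $P'\setminus D$ with the weight $(1+\e)\varphi+\psi$. Since $\psi$ is bounded, we obtain $y$ with $\dbar y=v$ and $\int|y|^2e^{-(1+\e)\varphi}<\infty$. The function $a=\widetilde a-\sigma y$ is holomorphic on $P'\setminus D$ and has the required integrability, so it extends to $P'$. Near a smooth point of $D$ on $D_i$ we have $\widetilde a=A_i$. There $y$ is holomorphic and $L^2$, so it extends across $D_i$. Thus $a|_{D_i}=a_i$.
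\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAdj}]
Each $\cJ_V^{\e,\delta}$ is coherent, as a locally finite intersection of preimages of multiplier ideals. Filter it as in the statement. We compute the graded pieces.

Let $a$ lie in the $m$-th step, and let $W\subset V$ have codimension $m$. Then $a|_W=\sigma_Wb$ with $b$ holomorphic, and
$$
|b|^2e^{-\varphi}\le C\bigl(|b|^2e^{-(1+\e)\varphi}|\sigma_W|^{2\delta}\bigr)^{\frac1{1+\e}}\bigl(|\sigma_W|^{-2\delta/\e}\bigr)^{\frac\e{1+\e}} .
$$
Since $\delta<\e$, we get $b\in\cJ(\varphi|_W)$. So the $m$-th graded piece injects into $\cP_m$.

By strong openness, choose $\e_0\le1$ with $\cJ((1+\e_0)\varphi|_W)=\cJ(\varphi|_W)$ on the given open set for all $W$. Put $\e_1=2^{-n}\e_0$. We claim that the injection is onto when $\e\le\e_1$. Decreasing $\delta$ only strengthens the claim, so assume that $\delta<\e_1/(5n)$.

Let $W=\{z_1=\dots=z_m=0\}$ and $0\ne b\in\cJ(\varphi|_W)$. Apply Lemma \ref{lemExt} to the strata of $\{z_1\cdots z_m=0\}$ in order of increasing dimension. At each stage the functions already constructed agree on intersections, and the exponent is halved. We obtain an extension $a'$ of $b$ that satisfies the conditions for $(\e_1,\delta)$ relative to the divisor $\{z_1\cdots z_m=0\}$. Put $a=z_{m+1}\cdots z_r\,a'$. It satisfies the conditions relative to $D$ on the strata containing $W$, and it vanishes on all other strata. Its residue on $W$ is $b$. This proves the claim.

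Any two of the ideals with $0<\delta<\e\le\e_1$ contain a third, given by the larger $\e$ and the smaller $\delta$. An inclusion that is bijective on graded pieces is an equality.
\end{proof}

The same comparison of graded pieces shows that
\begin{equation}\label{eqTriv}
\cJ_V(D,h)=\cO_V\quad\text{if }\cJ(h|_W)=\cO_W\text{ for all strata }W\subset V .
\end{equation}
By definition, $\cJ(D,h)\subset\cJ(h)$, and restriction to a stratum $W\subset V$ maps $\cJ_V(D,h)$ into $\cJ(D_W,h|_W)$. We next check that the map in Theorem \ref{thmA} is defined.

\begin{lem}\label{lemMult}
Under hypothesis {\rm(iii)} of Theorem \ref{thmA}, multiplication by $s$ maps $\cG(F,h)$ into $\cG(F\otimes M,hh_M)$.
\end{lem}

\begin{proof}
Let $\varphi_M\le0$ be a local weight of $h_M$. Since $|s|^2\le Ce^{\varphi_M}$, we have $\varphi_M|_W\not\equiv-\infty$ for all $W\subset V$. By Skoda's theorem and \eqref{eqTriv}, there is $c>0$ such that $e^{-c\varphi_M}|\sigma_W|^{2\delta-2}$ is locally integrable on every $W\subset V$ for every $\delta>0$. Let $a\in\cJ_V(D,h)$, let $\e<\e_1$, and put $\alpha=(1+\e)/(1+\e_1)$. Then
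$$
|sa|^2e^{-(1+\e)(\varphi+\varphi_M)}\le C\bigl(|a|^2e^{-(1+\e_1)\varphi}\bigr)^\alpha\bigl(e^{-\e\varphi_M/(1-\alpha)}\bigr)^{1-\alpha}.
$$
For small $\e$, both brackets are integrable against $|\sigma_W|^{2\delta-2}d\lambda$.
\end{proof}

The residue formula will require the following uniform bound. We write $\sigma=z_1\sigma'$.

\begin{lem}\label{lemUnif}
Let $0<\e\le1$ and $0<\delta<\e/2$. Let $a$ be holomorphic on $P$, and suppose that
$$
\int_P|a|^2e^{-(1+2\e)\varphi}|\sigma|^{2\delta-2}d\lambda<\infty,\qquad
\int_{z_1=0}|a|^2e^{-(1+2\e)\varphi}|\sigma'|^{2\delta-2}d\lambda<\infty .
$$
Then $\int_{P'}|a|^2e^{-(1+\e)\varphi}|\sigma'|^{2\delta-2}d\mu_t$ is bounded as $t=1/N\to0$. It is $O(t)$ if $a$ vanishes on $\{z_1=0\}$.
\end{lem}

\begin{proof}
Let $I(a)$ be the first integral in the hypothesis. Suppose that $b$ is holomorphic on $P$ and vanishes on $\{z_1=0\}$. The weight in $I$ is at least $1$, so $|b|^2\le CI(b)|z_1|^2$ on $P'$. With $\alpha=(1+\e)/(1+2\e)$, we have
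$$
|b|^2e^{-(1+\e)\varphi}|z_1|^{-2}=\bigl(|b|^2e^{-(1+2\e)\varphi}|z_1|^{2\delta-2}\bigr)^\alpha\bigl(|b|^2|z_1|^{-2-2\delta\alpha/(1-\alpha)}\bigr)^{1-\alpha},
$$
and $\delta\alpha/(1-\alpha)<1$. H\"older's inequality for the measure $|\sigma'|^{2\delta-2}d\lambda$ therefore gives
\begin{equation}\label{eqUnif}
\int_{P'}|b|^2e^{-(1+\e)\varphi}|\sigma'|^{2\delta-2}d\mu_t\le C\,t\,I(b).
\end{equation}
This proves the second assertion.

For the first, extend $a|_{z_1=0}$ to $a_t$ by Lemma \ref{lemOT}, with $\psi=(1+2\e)\varphi+(1-\delta)\log|\sigma'|^2$. The required bound holds for $a_t$, and $I(a_t)\le C/t$ when $t\le\delta$. Now apply \eqref{eqUnif} to $b=a-a_t$.
\end{proof}

Two examples show that Definition \ref{defAdj} cannot be simplified in the obvious ways.

\begin{ex}[The multiplier ideal does not work]\label{ex1}
Let $X$ be the blow-up of $\mathbb P^3$ at two points, with exceptional divisors $E_1,E_2$ and hyperplane class $H$. Let $D\sim H-E_1-E_2$ be the strict transform of a plane through both points. A basis $t_0,t_1$ of $H^0(X,\cO_X(D))$ cuts out a smooth curve. The divisor $A=3H-E_1-E_2$ is ample, and
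$$
F:=3H-2E_1-2E_2\sim_{\mathbb Q}\tfrac32D+\tfrac12A .
$$
Give $F$ the weight $\frac32\log(|t_0|^2+|t_1|^2)+\frac12\varphi_A$, where $\varphi_A$ is smooth with positive curvature. Then $\cJ(h)=\cO_X$, and
$$
H^1(X,K_X(D)\otimes F\otimes\cJ(h))=H^1(X,\cO_X(-E_1-E_2))=\mathbb C .
$$
Take $M=mA$ with $m\gg0$ and a general section $s$. Hypotheses (i)--(iii) hold, but $s$ kills this group by Serre vanishing.
\end{ex}

\begin{ex}[The conditions on the smaller strata are needed]\label{ex2}
Let $0\to\cO_C\to\mathcal E\to\cO_C\to0$ be the nonsplit extension on an elliptic curve $C$, and let $T=\mathbb P(\mathcal E)$ be Serre's surface. It has a nef section $C_0$ with $\cO_T(C_0)=\cO_T(1)$ and $K_T\sim-2C_0$. The map $H^1(T,\cO_T)\to H^1(T,\cO_T(C_0))$ is the map $H^1(C,\cO_C)\to H^1(C,\mathcal E)$, which is zero.

Put $N=\cO_T(2C_0)$ and $X=\mathbb P(N\oplus A)$ with $A$ ample on $T$. The line bundle $F=\cO_X(1)$ is nef and big. Let $D\simeq T$ be the section with $F|_D=N$. Let $s\in H^0(X,F)$ extend the section of $N$ with divisor $2C_0$. Take $M=F$, and let $h=h_M$ be a semipositive metric with minimal singularities. Then (i)--(iii) hold.

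Since $F$ is nef and big, all Lelong numbers of $h$ vanish. By Skoda's theorem and H\"older's inequality, the condition for $W=X$ in Definition \ref{defAdj} holds for every germ. By Kawamata--Viehweg vanishing, however, the map
$$
\times s\colon H^1(X,K_X(D)\otimes F)\to H^1(X,K_X(D)\otimes F^{\otimes2})
$$
is the zero map $\mathbb C=H^1(T,\cO_T)\to H^1(T,\cO_T(2C_0))$.

Guenancia's ideal does not repair this. It consists of the germs $a$ for which $|a|^2e^{-(1+\e)\varphi}/(|\sigma|^2\log^2|\sigma|)$ is integrable for some $\e>0$. We modify the metric so that this ideal is trivial. Write $|\sigma|<1/e$ for the norm of the canonical section of $D$. Since $F\sim D+p^*A$, where $p\colon X\to T$ is the projection, the class $F-\frac12D$ is ample. Choose smooth metrics on $N$ with curvature at least $-2^{-k}\omega_A$, where $\omega_A$ is a K\"ahler form in $c_1(A)$. They give semipositive weights on $F$ of the form $\varphi_k=\psi_k+c_k\log|\sigma|^2$ with $\psi_k$ smooth and $c_k\to0$. Whether the envelope of such weights makes Guenancia's ideal trivial depends on the size of the $\psi_k$, which we do not estimate. What this example proves is therefore the failure of the ideal defined by the condition on $W=X$ alone, which is the version of Guenancia's ideal with $|\sigma|^{2\delta}$ in place of $1/\log^2|\sigma|$. It is in this sense only that the assertion in the introduction is meant.
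\end{ex}

\section{Proof of Proposition \ref{propImp}}\label{sec4}

To apply Theorem \ref{thmA} at a point $y\in S$, it is enough that $s$ be nonzero on the strata in $V$ that meet the fiber over $y$. The other strata disappear when $S$ is shrunk, by properness.

\begin{proof}[Proof of Proposition \ref{propImp}]
We treat the four implications in turn.
\setcounter{step}{0}
\begin{step}[Theorem \ref{thmA} $\Longrightarrow$ Theorem \ref{thmB}]
After shrinking $S$, the resolution $X$ is K\"ahler and $g^*\omega_Y\le\omega$. Define a line bundle $F$ by $K_X(D)\otimes F=g^*N\otimes\cO_X(A)$. As a $\mathbb Q$-line bundle, $F=g^*(N-K_Y-\Delta)+B$. So $h_B\,g^*h$ is a metric on $F$, and together with $g^*h_M$ it satisfies (i) and (ii). Each stratum maps onto $Y$ or onto a log canonical center, so $g^*s$ satisfies (iii). By the projection formula, the case $V=X$, $j=0$ of Theorem \ref{thmA} is the desired injectivity.

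If the weights are locally bounded, then \eqref{eqTriv} applies, because $B+D$ has simple normal crossings and $\lfloor B\rfloor=0$. Both ideals are then equal to $g_*\cO_X(A)=\cO_Y$.
\end{step}

\begin{step}[Theorem \ref{thmA} $\Longrightarrow$ Theorem \ref{thmC}]
Suppose that an associated subvariety $Z$ is not the image of a stratum in $V$. Let $y$ be a general point of $Z$. Every stratum $W\subset V$ with $y\in g(W)$ then has $\dim g(W)>\dim Z$. So near $y$ there is a holomorphic function $t$ that vanishes on $Z$ but on no branch of such a $g(W)$. Shrink $Y$, and apply Theorem \ref{thmA} with $\pi=\mathrm{id}$, $p=0$, $M$ trivial, and $s=g^*t$. We find that $t$ is a nonzerodivisor on the stalk of $R^jg_*\cG(F,h)$ at $y$. This is impossible, since $t$ lies in an associated prime.
\end{step}

\begin{step}[Theorem \ref{thmA} $\Longrightarrow$ Theorem \ref{thmD}]
Work near a point of $S$, and take $m\gg0$. By Serre vanishing, $R^p\pi_*(R^jg_*\cG(F,h)\otimes H^{\otimes m})=0$ for $p>0$. The bundle $M=g^*H^{\otimes m}$ and the pull-back of a general section of $H^{\otimes m}$ satisfy (ii) and (iii). So $R^p\pi_*R^jg_*\cG(F,h)$ injects into zero.
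\end{step}

\begin{step}[Theorem \ref{thmD} $\Longrightarrow$ Theorem \ref{thmE}]
As in \cite[Section 4]{FM}, we use Hacon's criterion \cite{Hac}. It says that $\cF$ is a GV-sheaf if $H^p(A',\mu^*\cF\otimes H)=0$ for all $p>0$, all isogenies $\mu\colon A'\to A$, and all ample $H$ on $A'$. Definition \ref{defAdj} commutes with \'etale pull-back. By flat base change, the required vanishing is Theorem \ref{thmD} on $X\times_AA'$, for the tensor product of the pull-backs of $F$ and $H$.
\end{step}
All four implications are proved.
\end{proof}

\section{Harmonic forms and their residues}\label{sec5}

In this section, $(X,\omega)$ is a K\"ahler manifold of dimension $n$, the map $f\colon X\to S$ is proper, and $(F,h)$ is a singular Hermitian line bundle. The results will be applied to each stratum. No positivity of $h$ is assumed before Proposition \ref{propRep}. Functions on $S$ are identified with their pull-backs.

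\begin{defn}\label{defH}
For an open set $U\subset S$, let $\cH^q(F,h)(U)$ be the space of holomorphic $F$-valued $(n-q)$-forms $\gamma$ on $f^{-1}(U)$, with coefficients in $\cJ(h)$, that satisfy the following conditions.
\begin{itemize}
\item[(H1)] $\int\{\dbar\beta,\gamma\}_h=0$ for every compactly supported section $\beta$ of $\cA^{q-1}(K_X\otimes F\otimes\cJ(h))$ on $f^{-1}(U)$.
\item[(H2)] $dy\wedge\gamma=0$ for every local holomorphic function $y$ on $U$.
\end{itemize}
\end{defn}

By (H2), $\{\dbar\chi\wedge\beta,\gamma\}_h=0$ for every smooth function $\chi$ on $U$. In particular, $\cH^q(F,h)$ is a sheaf of $\cO_S$-modules.

From now on, $\chi\ge0$ denotes a smooth function with compact support in $U$. For an $(n,q)$-form $u$, put
$$
\langle u,\gamma\rangle_\chi=c_{n,q}\int\chi\{u,\gamma\}_h,\qquad
(\gamma',\gamma)_\chi=\int\chi\,\langle\gamma',\gamma\rangle_{\omega,h}\,dV_\omega .
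$$
The constant $c_{n,q}$ is chosen so that $\langle\gamma'\wedge\omega^q/q!,\gamma\rangle_\chi=(\gamma',\gamma)_\chi$. By (H1) and (H2), the functional $\langle\cdot,\gamma\rangle_\chi$ is well defined on $H^q(f^{-1}(U),K_X\otimes F\otimes\cJ(h))$.

The next estimate reflects the fact that $\{\gamma,\gamma\}_h$ is, up to a constant, a closed positive current.

\begin{lem}\label{lemMass}
Let $U\Subset S$. Let $\sigma$ be a holomorphic section of a smooth Hermitian line bundle on $X$, with nowhere dense zero set. There is a constant $C$ such that
$$
t\int\chi\,|\sigma|^{2t}\,\bigl|\partial\log|\sigma|^2\wedge\gamma\bigr|_h^2\,dV_\omega\le C\,(\gamma,\gamma)_\chi
$$
for all $0<t\le1$, all $\gamma\in\cH^q(F,h)(U)$, and all $\chi$.
\end{lem}

\begin{proof}
For $q=0$ the left side is zero, so let $q\ge1$. For a smooth function $\rho$, apply (H1) to $\beta=\chi\,\partial\rho\wedge\gamma\wedge\omega^{q-1}$. With (H2), this gives
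$$
\int\chi\,\ddbar\rho\wedge\{\gamma,\gamma\}_h\wedge\omega^{q-1}=0 .
$$
Take $\rho=e^{t\ell}$, where $\ell=\log(|\sigma|^2+a)$ and $0<a<1$. On $f^{-1}(U)$ we have $\ddbar\ell\ge-C\omega$ and $e^{t\ell}\le C$, uniformly in $a$ and $t$. Hence
$$
\ddbar\rho\ge t^2e^{t\ell}\,\ii\partial\ell\wedge\dbar\ell-C't\,\omega .
$$
It follows that $t\int\chi e^{t\ell}|\partial\ell\wedge\gamma|^2_h\,dV_\omega\le C''(\gamma,\gamma)_\chi$. Let $a\to0$ and use Fatou's lemma.
\end{proof}

The restriction of $\cJ(h)$ to a divisor is usually larger than the multiplier ideal of the restricted metric. Nevertheless, the forms in $\cH^q$ restrict well. Below, $\gamma|_{D_i}$ is the pull-back of $\gamma$ as a differential form.

\begin{prop}[Residue formula]\label{propRes}
Let $D=\sum D_i$ be a simple normal crossing divisor, let $U\Subset S$, and let $\gamma\in\cH^q(F,h)(U)$.
\begin{itemize}
\item[(1)] We have $\gamma|_{D_i}\in\cH^{q-1}(F|_{D_i},h|_{D_i})(U)$ and $(\gamma|_{D_i},\gamma|_{D_i})_\chi\le C(\gamma,\gamma)_\chi$, with $C$ independent of $\gamma$ and $\chi$. In particular, $\gamma|_{D_i}=0$ if $\varphi|_{D_i}\equiv-\infty$.
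\item[(2)] For every section $u$ of $\cA^q(K_X(D)\otimes F\otimes\cJ(D,h))$, the form $\{u,\gamma\}_h$ is locally integrable.
\item[(3)] For every section $\beta$ of $\cA^{q-1}(K_X(D)\otimes F\otimes\cJ(D,h))$ with compact support in $f^{-1}(U)$,
$$
\int_X\{\dbar\beta,\gamma\}_h=c\sum_i\int_{D_i}\{\Res_{D_i}\beta,\gamma|_{D_i}\}_h ,
$$
where $c\neq0$ depends only on $n$ and $q$.
\end{itemize}
\end{prop}

\begin{proof}
We prove the inequality in (1), then (2) and (3), and finally the rest of (1).
\setcounter{step}{0}
\begin{step}[The inequality]
Apply Lemma \ref{lemMass} to the canonical section $\sigma$ of $D_i$. Its left side is the integral of $\chi|\nabla\sigma\wedge\gamma|_h^2$ against $t|\sigma|^{2t-2}dV_\omega$, where $\nabla$ is the Chern connection. As $t\to0$, these measures converge weakly to a positive constant times $|\nabla\sigma|^{-2}dV_{D_i}$. The integrand is lower semicontinuous, with the convention $0\cdot\infty=0$. On $D_i$ it equals $\chi|\nabla\sigma|^2\,|\gamma|_{D_i}|_h^2$. The inequality follows.
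\end{step}

\begin{step}[Integrability]
We use the local notation of Section \ref{sec3}. For $a\in\cJ(D,h)$, a bounded function $v$, and $0<\delta<\e\ll1$, we have
\begin{equation}\label{eqHolder}
\frac{|av|e^{-\varphi}}{|\sigma|}\le C\,\bigl(|a|^2e^{-(1+\e)\varphi}|\sigma|^{2\delta-2}\bigr)^{\frac12}\,\bigl(|v|^2e^{-\varphi}\bigr)^{\frac{1-\e}2}\,|\sigma|^{-\delta}.
\end{equation}
The last factor lies in $L^k$ for some $k>2/\e$. So if the two brackets are integrable, the left side lies in $L^{p}$, where $1/p=1/2+(1-\e)/2+1/k<1$. Taking for $v$ the coefficients of $\gamma$, we obtain (2).
\end{step}

\begin{step}[The formula]
By a partition of unity, we may assume that $\beta=a\,\sigma^{-1}dz_1\wedge\dots\wedge dz_n\wedge\xi$. Here $\xi$ is a smooth $(0,q-1)$-form with compact support in $P'$, and $a$ satisfies the hypotheses of Lemma \ref{lemUnif} for each component of $D$.

Let $\theta\colon\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. Put $\theta_i=\theta(|z_i|^{2t})$ with $t=1/N$. Condition (H1) applies to $\theta_1\cdots\theta_r\beta$, and gives
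$$
\int\theta_1\cdots\theta_r\{\dbar\beta,\gamma\}_h=-\sum_i\int\Bigl(\prod_{l\ne i}\theta_l\Bigr)\{\dbar\theta_i\wedge\beta,\gamma\}_h .
$$
By (2), the left side tends to $\int\{\dbar\beta,\gamma\}_h$ as $t\to0$. Up to a universal nonzero constant, the term $i=1$ on the right is
\begin{equation}\label{eqTerm}
\int\theta'(|z_1|^{2t})\,\theta_2\cdots\theta_r\,G\,d\mu_t,\qquad G=\frac{a\,v\,e^{-\varphi}}{\sigma'} .
\end{equation}
Here $v$ is the coefficient of $d\overline z_1\wedge\xi\wedge\overline\gamma$, multiplied by the smooth factor that comes from the normalization of $\varphi$. Write $z=(z_1,z')$. We must show that \eqref{eqTerm} tends to $\int G(0,z')\,d\lambda(z')$, which is the corresponding integral over $D_1$.

Use \eqref{eqHolder} with $\sigma'$ in place of $\sigma$, and with the measure $\mu_t$. The integral of the first bracket is bounded in $t$ by Lemma \ref{lemUnif}. That of the second is bounded by Lemma \ref{lemMass}, since $|v|\le C|dz_1\wedge\gamma|$. So $G$ is bounded in $L^p(\mu_t)$ for some $p>1$.

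If $\varphi|_{D_1}\equiv-\infty$, then $a$ vanishes on $D_1$. The integral of the first bracket is then $O(t)$, and \eqref{eqTerm} tends to $0$, as required.

Otherwise $\varphi(0,z')>-\infty$ for almost every $z'$. For such $z'$, consider the function $\varphi(z_1,z')-\varphi(0,z')$ of $z_1$. The $\mu_t$-mean of its positive part tends to $0$, by upper semicontinuity. Its $\mu_t$-mean is nonnegative, by subharmonicity. So the mean of its absolute value tends to $0$. Consequently, for every $\eta>0$,
$$
\mu_t\bigl\{|G(z)-G(0,z')|>\eta\bigr\}\to0 .
$$
By Step 1 and \eqref{eqHolder} on $D_1$, we also have $G(0,\cdot)\in L^p$. The two $L^p$ bounds now give $\int|G(z)-G(0,z')|\,d\mu_t\to0$. We may therefore replace $G$ by $G(0,z')$ in \eqref{eqTerm}. The integral of $\theta'(|z_1|^{2t})$ in $z_1$ is $\int_0^1\theta'=1$, and dominated convergence in $z'$ proves (3).
\end{step}

\begin{step}[The restriction is harmonic]
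Condition (H2) is preserved by pull-back. Let $\beta'$ be a test form for (H1) on $D_i$. By Theorem \ref{thmAdj} for the divisor $D_i$ alone, $\beta'$ is the residue of a compactly supported section $\beta$ of $\cA^{q-2}(K_X(D_i)\otimes F\otimes\cJ(D_i,h))$. Formula (3) for $D_i$, applied to $\dbar\beta$, gives $\int_{D_i}\{\dbar\beta',\gamma|_{D_i}\}_h=0$.
\end{step}
The proposition is proved.
\end{proof}

Part (1) of the next proposition is essentially the structure theorem of \cite{Tak}, \cite{Wu}, and \cite{QZ}. We prove it together with part (2).

\begin{prop}\label{propRep}
Assume {\rm(i)--(iii)} of Theorem \ref{thmA} with $D=0$ and $V=X$.
\begin{itemize}
\item[(1)] The map $\gamma\mapsto[\gamma\wedge\omega^q/q!]$ is an isomorphism $\cH^q(F,h)\simeq R^qf_*(K_X\otimes F\otimes\cJ(h))$.
\item[(2)] Multiplication by $s$ maps $\cH^q(F,h)$ into $\cH^q(F\otimes M,hh_M)$.
\end{itemize}
\end{prop}

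\begin{proof}
If the class of $\gamma\wedge\omega^q$ is zero, then $(\gamma,\gamma)_\chi=0$ for all $\chi$. So the map in (1) is injective.

Put $w=|s|^2_{h_M}$. Embed $S$ locally in a ball, and let $\Omega=\{\Phi<c\}$ be as in Lemma \ref{lemL2}. Let $u$ be a $\dbar$-closed section of $\cA^q(K_X\otimes F\otimes\cJ(h))$ near $\overline\Omega$. We shall find a holomorphic form $\gamma$ on $\Omega$ that represents the class of $u$, satisfies (H2), and satisfies
\begin{equation}\label{eqGoal}
\int\{\dbar\beta,\gamma\}_h=\int w\,\{\dbar\beta,\gamma\}_h=0
\end{equation}
for all test forms $\beta$ as in (H1). We write $\|u\|$ and $\|\beta\|$ for the norms in $L^2(\Omega,\omega,h)$.

\setcounter{step}{0}
\begin{step}[The weights]
Fix $0<\e\le1$ and put $b=1/C_\e$. By (i), we may enlarge $C_\e$ so that $b\le\e$. By (ii), $\varphi'=\varphi+b\log w$ agrees almost everywhere with a quasi-psh weight on $F$ whose curvature is at least $-b\e\omega$. Theorem \ref{thmDPS} gives approximations $\varphi_\nu$ of $\varphi$ and $\varphi'_\nu$ of $\varphi'$. We may assume that both have curvature at least $-2b\e\omega$ and are smooth outside an analytic set $Z_\nu$. Put
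$$
\kappa_\nu=b\log\bigl(e^{\varphi_\nu/b}+e^{\varphi'_\nu/b}\bigr)+\Phi,\qquad
\tau_\nu=\frac{e^{\varphi_\nu/b}}{e^{\varphi_\nu/b}+e^{\varphi'_\nu/b}} .
$$
The weights $\kappa_\nu$ decrease to $\kappa=\varphi+b\log(1+w)+\Phi$. The functions $\tau_\nu$ converge almost everywhere to $\tau=1/(1+w)$.

The partial derivatives of $(A^{-1/b}+B^{-1/b})^{-b}$ lie in $[0,1]$. Hence
$$
0\le e^{-\kappa}-e^{-\kappa_\nu}\le(e^{-\varphi}-e^{-\varphi_\nu})+(e^{-\varphi'}-e^{-\varphi'_\nu}),
$$
and so $\cJ(\kappa_\nu)=\cJ(\kappa)=\cJ(h)$. Outside $Z_\nu$, a direct computation gives
\begin{align*}
\ddbar\kappa_\nu&=\tau_\nu\ddbar\varphi_\nu+(1-\tau_\nu)\ddbar\varphi'_\nu+b\,\frac{\ii\partial\tau_\nu\wedge\dbar\tau_\nu}{\tau_\nu(1-\tau_\nu)}+\ddbar\Phi\\
&\ge-2b\e\,\omega+b\,\ii\partial\tau_\nu\wedge\dbar\tau_\nu+\sum_l\ii\,df_l\wedge d\overline f_l .
\end{align*}
\end{step}

\begin{step}[The estimates]
Let $\widetilde\omega$ be a complete form on $\Omega\setminus Z_\nu$ as in Lemma \ref{lemL2} (1). Put $\omega_\eta=\omega+\eta\widetilde\omega$ for $0<\eta\le1$. Let $v$ be the harmonic projection of $u$ in $L^2(\omega_\eta,\kappa_\nu)$, and write $v=\gamma\wedge\omega_\eta^q/q!$ with $\gamma$ of type $(n-q,0)$. The form $u-v$ lies in the closure of $\Image\dbar$. By Lemma \ref{lemL2} (2),
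\begin{equation}\label{eqE0}
[v]=[u],\qquad\|v\|_{\omega_\eta,\kappa_\nu}\le\|u\| .
\end{equation}

Apply the Bochner--Kodaira--Nakano identity to $v$ (see \cite{DPS}). This is allowed because $\omega_\eta$ is complete and the curvature is bounded below. We have $|D'^*v|=|\dbar\gamma|$, and $\langle\ii\alpha\wedge\overline\alpha\,\Lambda v,v\rangle=|\alpha\wedge\gamma|^2$ for a $(1,0)$-form $\alpha$. Therefore
$$
\|\dbar\gamma\|^2+\sum_l\|df_l\wedge\gamma\|^2+b\|\partial\tau_\nu\wedge\gamma\|^2\le2qb\e\|u\|^2 ,
$$
where the norms on the left are those of $(\omega_\eta,\kappa_\nu)$. In particular,
\begin{equation}\label{eqE1}
\|\dbar\gamma\|^2+\sum_l\|df_l\wedge\gamma\|^2\le2q\e\|u\|^2 .
\end{equation}

Let $Q$ be a real polynomial. The formal adjoint of $\dbar$, applied to $Q(\tau_\nu)v$, has pointwise norm $|Q'(\tau_\nu)|\,|\partial\tau_\nu\wedge\gamma|$. By completeness, it agrees with the Hilbert space adjoint. Hence, for every test form $\beta$,
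\begin{equation}\label{eqE2}
\Bigl|\int Q(\tau_\nu)\{\dbar\beta,\gamma\}_{\kappa_\nu}\Bigr|\le C_Q\,\e^{1/2}\,\|u\|\,\|\beta\| ,
\end{equation}
where $C_Q$ depends only on $Q$ and $n$.
\end{step}

\begin{step}[The limits]
We take three successive weak limits along subsequences. By Lemma \ref{lemL2} (2), each of them preserves the class of $v$.

First let $\eta\to0$, and take the weak limit in $L^2(\omega_1,\kappa_\nu)$. On compact subsets of $\Omega\setminus Z_\nu$, the forms $\omega_\eta$ converge uniformly to $\omega$. By lower semicontinuity, the limit $v_\nu=\gamma_\nu\wedge\omega^q/q!$ satisfies \eqref{eqE0} and \eqref{eqE1} for $(\omega,\kappa_\nu)$. It also satisfies \eqref{eqE2}. Indeed, the part of the integral outside a compact set $K\subset\Omega\setminus Z_\nu$ is at most $C\|u\|\,\|\dbar\beta\|_{L^2(\Omega\setminus K,\omega,h)}$, uniformly in $\eta$. The forms $\gamma_\nu$ and $\dbar\gamma_\nu$ are locally $L^2$ on $\Omega$ for smooth metrics. So \eqref{eqE1} bounds the distributional derivative $\dbar\gamma_\nu$ on all of $\Omega$.

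Next let $\nu\to\infty$, and take the weak limit $v_\e=\gamma_\e\wedge\omega^q/q!$ in $L^2(\omega,\kappa_1)$. The forms $e^{(\kappa_1-\kappa_\nu)/2}\gamma_\nu$ are bounded in $L^2(\omega,\kappa_1)$. Their weak limit is $e^{(\kappa_1-\kappa)/2}\gamma_\e$, because $e^{(\kappa_\nu-\kappa_1)/2}\le1$ converges almost everywhere. Thus $\|v_\e\|_{\omega,\kappa}\le\|u\|$. By dominated convergence, $Q(\tau_\nu)e^{(\kappa_1-\kappa_\nu)/2}\dbar\beta$ converges strongly. So \eqref{eqE2} holds for $\tau$, $\kappa$, and $\gamma_\e$. Moreover, $\dbar\gamma_\e$ and $df_l\wedge\gamma_\e$ satisfy \eqref{eqE1} for each $\kappa_\nu$, and hence for $\kappa$.

Finally let $\e\to0$. Then $\kappa-\varphi-\Phi=b\log(1+w)$ tends uniformly to $0$. Take the weak limit $\gamma\wedge\omega^q/q!$ in $L^2(\omega,h)$. By \eqref{eqE1}, the form $\gamma$ is holomorphic and satisfies (H2). By \eqref{eqE2},
$$
\int Q(\tau)\,e^{-\Phi}\{\dbar\beta,\gamma\}_h=0 .
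$$
Replacing $\beta$ by $e^\Phi\beta$ and using (H2), we remove the factor $e^{-\Phi}$. Since $w$ is bounded on $\Omega$, the function $w=1/\tau-1$ is a uniform limit of polynomials in $\tau$. This proves \eqref{eqGoal}, and with it (1).
\end{step}

\begin{step}[Multiplication by $s$]
By the injectivity in (1), every germ $\gamma$ of $\cH^q(F,h)$ satisfies \eqref{eqGoal}. The form $s\gamma$ has coefficients in $\cJ(hh_M)$ and satisfies (H2). Let $\beta'$ be a test form for $(F\otimes M,hh_M)$. Put $\theta_t=\theta(|s|_0^{2t})$, where $|\cdot|_0$ is a smooth metric and $\theta$ is as in the proof of Proposition \ref{propRes}. Then $\theta_t\beta'/s$ is a test form for $(F,h)$, so
$$
\int\{\dbar(\theta_t\beta'),s\gamma\}_{hh_M}=\int w\,\{\dbar(\theta_t\beta'/s),\gamma\}_h=0 .
$$
By the Cauchy--Schwarz inequality and Lemma \ref{lemMass}, the term containing $\dbar\theta_t$ is $O(t^{1/2})$. Letting $t\to0$, we obtain (H1) for $s\gamma$.
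\end{step}
Both assertions are proved.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec6}

We write $\cG=\cG(F,h)$ and $\cG'=\cG(F\otimes M,hh_M)$, and we use the notation $\cG_m$ and $\cP_m$ of Theorem \ref{thmAdj}. The image of an element under $\cG_m\to\cP_m$ is called its \emph{leading term}.

Hypotheses (i)--(iii) pass to each stratum $W\subset V$ with $\varphi|_W\not\equiv-\infty$. For (ii), put $b=1/C_\e$. The hypothesis says that $\varphi=\varphi_0+b\varphi_M$ almost everywhere, where $\varphi_0$ is quasi-psh and $\ddbar\varphi_0\ge-b\e\omega$. Both sides are quasi-psh, so the equality holds everywhere and can be restricted to $W$. Strata with $\varphi|_W\equiv-\infty$ contribute zero to everything below.

\begin{proof}[Proof of Theorem \ref{thmA}]
There are four steps. In the first, $f$ denotes either $\pi\circ g\colon X\to S$ or $g\colon X\to Y$.

\setcounter{step}{0}
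\begin{step}[The connecting map and its adjoint]
Let $\cH^q_m$ be the direct sum of the sheaves $\cH^q(F|_W,h|_W)$ over the strata $W\subset V$ of codimension $m$. By Proposition \ref{propRep}, we may identify it with the coherent sheaf $R^qf_*\cP_m$. The extension $0\to\cP_m\to\cG_{m+1}/\cG_{m-1}\to\cP_{m+1}\to0$ has a connecting map
$$
d\colon\cH^{q-1}_{m+1}\to\cH^q_m .
$$

We work over small Stein open sets $U$ of the base. For a section $x$ of $\cA^q(\cG)$ and $\gamma=(\gamma_W)\in\cH_m^q(U)$, put
$$
\langle x,\gamma\rangle_\chi=\sum_W\langle\Res_Wx,\gamma_W\rangle_\chi .
$$
The integrals converge by Proposition \ref{propRes} (2). If $x$ has coefficients in $\cG_m$, the pairing depends only on its leading term. Proposition \ref{propRes} (3), applied to $\chi\Res_Wx$ on each $W$, gives
\begin{equation}\label{eqStokes}
\langle\dbar x,\gamma\rangle_\chi=\langle x,d^*\gamma\rangle_\chi\quad\text{for every section $x$ of }\cA^{q-1}(\cG).
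\end{equation}
Here $d^*\colon\cH^q_m\to\cH^{q-1}_{m+1}$ has the form
$$
(d^*\gamma)_{W'}=\sum_{W\supset W'}c_{W,W',q}\,\gamma_W|_{W'},
$$
with constants that do not depend on $(F,h)$. Apply \eqref{eqStokes} to a lift of a representative of a class $\xi$ in $R^{q-1}f_*\cP_{m+1}$. We obtain
\begin{equation}\label{eqAdjoint}
\langle d\xi,\gamma\rangle_\chi=\langle\xi,d^*\gamma\rangle_\chi .
\end{equation}
Formulas \eqref{eqStokes} and \eqref{eqAdjoint} use no positivity, so they hold for $\cG'$ as well. By Proposition \ref{propRep} (2), they apply there to $s\gamma$, and $d^*(s\gamma)=s\,d^*\gamma$.

Call a homomorphism $A$ between the sheaves $\cH^\bullet_\bullet$ \emph{bounded} if, locally on the base, $(A\gamma,A\gamma)_\chi\le C(\gamma,\gamma)_\chi$ for all $\gamma$ and $\chi$. The map $d^*$ is bounded by Proposition \ref{propRes} (1). Hence $d$ is bounded by \eqref{eqAdjoint}.

\begin{lem}\label{lemSplit}
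Let $A$ be a bounded endomorphism of the coherent sheaf $\cH^q_m$ that is symmetric for every $(\cdot,\cdot)_\chi$. Then $\cH^q_m=\Ker A\oplus\Image A$.
\end{lem}

\begin{proof}
If $A^2\gamma=0$, then $(A\gamma,A\gamma)_\chi=0$. So the sum is direct.

The elements of $\cH_m^q(U)$ with finite $L^2$ norm form a Hilbert space, since $L^2$ limits preserve holomorphy, (H1), and (H2). On it, $A$ is a bounded self-adjoint operator. Thus every such element can be written as $\gamma_0+\lim A\gamma_\nu$ with $A\gamma_0=0$. The convergence is locally uniform. Now $\Image A$ is a coherent subsheaf of $\bigoplus_Wf_*(\Omega_W^{\dim W-q}\otimes F)$, and the sections of a coherent subsheaf form a closed subspace. So the limit is a section of $\Image A$.
\end{proof}

By \eqref{eqAdjoint}, we have $\Ker d^*d=\Ker d$, $\Ker dd^*=\Ker d^*$, and $\Image d\cap\Ker d^*=0$. Lemma \ref{lemSplit} for $d^*d$ and $dd^*$ therefore shows that \emph{$\Ker d$ and $\Image d$ are direct summands}.
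\end{step}

\begin{step}[The filtration by strata on $Y$]
Apply Step 1 to $g$. Put $R_m^j=R^jg_*\cG_m$ and $P^j_m=R^jg_*\cP_m$. Let $Z^j_m\subset P^j_m$ be the kernel of $d$. Let $\Delta\colon P^j_m\to R^{j+1}_{m-1}$ be the connecting map, so that $d$ is the leading term of $\Delta$. The next lemma is an analogue of the degeneration of the weight spectral sequence in mixed Hodge theory.

\begin{lem}\label{lemWeight}
The image of $R^j_m\to P^j_m$ is $Z^j_m$. Moreover, the sequence
$$
H^p(Y,R^j_{m-1})\to H^p(Y,R^j_m)\to H^p(Y,P^j_m)
$$
is exact for all $p$.
\end{lem}

\begin{proof}
Suppose that a germ of $R^j_l$ maps to zero in $R^jg_*\cG$. We claim that its leading term lies in $\Image d$. Write the leading term as $\gamma+d\xi$ with $d^*\gamma=0$. The germ is represented by $\dbar x$ for a section $x$ of $\cA^{j-1}(\cG)$. By \eqref{eqAdjoint} and \eqref{eqStokes}, $(\gamma,\gamma)_\chi=\langle\dbar x,\gamma\rangle_\chi=0$. This proves the claim.

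Let $z$ be a germ of $Z^j_m$. Then $\Delta z$ is the image of some $x\in R^{j+1}_l$ with $l\le m-2$, and $x$ maps to zero in $R^{j+1}_m$. By the claim, its leading term is $d\xi$ for some $\xi\in P^j_{l+1}$. The germ $x-\Delta\xi$ comes from $R^{j+1}_{l-1}$ and still maps to $\Delta z$. By descending induction on $l$, we get $\Delta z=0$. This is the first assertion.

We now have an exact sequence
$$
0\to P^{j-1}_m/Z^{j-1}_m\xrightarrow{\ \Delta\ }R^j_{m-1}\to R^j_m\to Z^j_m\to0 .
$$
The leading term maps the first sheaf isomorphically onto the direct summand $\Image d$ of $P^j_{m-1}$. So $\Delta$ is a split injection. The inclusion $Z^j_m\subset P^j_m$ also splits. The second assertion follows.
\end{proof}
\end{step}

\begin{step}[The Leray filtration]
The theorem concerns stalks on $S$. We assume that $S$ is Stein, and we shrink it around the given point when needed. From now on $f=\pi\circ g$, so that $\cH^q_m(S)=H^q(X,\cP_m)$.

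Choose a locally finite Stein cover $\{Y_i\}$ of $Y$ on which a K\"ahler form $\omega_Y$ has potentials $u_i$. For a coherent sheaf $\cF$ on $X$, let $C^{a,b}(\cF)$ be the group of ordered \v Cech $a$-cochains of $\{g^{-1}(Y_i)\}$ with values in $\cA^b(\cF)$. Let $(C(\cF),\bD)$ be the total complex, where $\bD=\check\delta+(-1)^a\dbar$. It is exact as a functor of $\cF$. Let $L^a$ be its part of \v Cech degree at least $a$. We use the same letter for the induced filtration on $H^q(X,\cF)$.

The spectral sequence of $L$ is the Leray spectral sequence of $g$. Thus an element of $H^p(Y,R^jg_*\cF)$ is represented by some $x\in L^p$ of total degree $p+j$ with $\bD x\in L^{p+2}$. Such an $x$ represents zero if and only if
\begin{equation}\label{eqZero}
x\in L^{p+1}+\bD L^{p-1}.
\end{equation}

For $\cF=\cP_m$, this spectral sequence degenerates at $E_2$. Indeed, Proposition \ref{propRep} for $g$ provides $\cO_Y$-linear choices of closed representatives, so $Rg_*\cP_m\simeq\bigoplus_jP^j_m[-j]$ (compare \cite{Tak}, \cite{Fuji}). Hence, for $q=p+j$, there is a surjection
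$$
\mathrm{gr}^p\colon L^pH^q(X,\cP_m)\to H^p(Y,P^j_m)
$$
with kernel $L^{p+1}H^q(X,\cP_m)$.

\begin{lem}\label{lemLift}
Let $\xi'\in L^{p-1}H^{q-1}(X,\cP_{m+1})$, and suppose that $d\xi'\in L^p$. Then $\mathrm{gr}^p(d\xi')$ is the leading term of an element of the kernel of $H^p(Y,R^j_m)\to H^p(Y,R^j_{m+1})$.
\end{lem}

\begin{proof}
It suffices to find $y\in L^{p-1}C(\cG_{m+1})$ whose leading term is a cocycle representing $\xi'$, and such that $\bD y\in L^p$. Then $\bD y$ lies in $L^pC(\cG_m)$ and represents the required element, by \eqref{eqZero}. For $p=0$ any lift will do, so let $p\ge1$.

Represent $\xi'$ by a cocycle $\overline y\in L^{p-1}$. Its component of bidegree $(p-1,j)$ defines a \v Cech cocycle $\zeta$ with values in $P^j_{m+1}$. Since $\mathrm{gr}^{p-1}(d\xi')=0$, the cocycle $d\zeta$ is a coboundary. By Step 1 for $g$, we have $P^j_{m+1}=Z^j_{m+1}\oplus B$, where $d$ maps $B$ isomorphically onto a direct summand of $P^{j+1}_m$. So the $B$-component of $\zeta$ is the coboundary of a cochain. Represent this cochain by $\dbar$-closed forms, and subtract its image under $\bD$ from $\overline y$. Then $\zeta$ has values in $Z^j_{m+1}$.

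By Lemma \ref{lemWeight}, the entries of $\zeta$ lift to $R^j_{m+1}$ on the Stein sets where they are defined. So the $(p-1,j)$-component of $\overline y$ has a $\dbar$-closed lift to $C(\cG_{m+1})$. Lift the other components arbitrarily.
\end{proof}

Let $\{\rho_i\}$ be a partition of unity subordinate to $\{Y_i\}$. For $x\in C^{a,b}(\cF)$, put
$$
\mathbf c(x)=\sum_{i_0,\dots,i_a}\rho_{i_0}\,\dbar\rho_{i_1}\wedge\dots\wedge\dbar\rho_{i_a}\wedge x_{i_0\dots i_a}.
$$
Then $\mathbf c\,\bD=\dbar\,\mathbf c$, and $\mathbf c$ induces the identity on $H^q(X,\cF)$. We write $\langle x,\gamma\rangle_\chi$ for $\langle\mathbf c(x),\gamma\rangle_\chi$.

Say that $\gamma=(\gamma_W)$ is \emph{$a$-null} if $dy_1\wedge\dots\wedge dy_a\wedge\gamma_W=0$ for all $W$ and all local holomorphic functions $y_1,\dots,y_a$ on $Y$. For $a\le0$ this means that $\gamma=0$. If $\gamma$ is $a$-null, then so is $s\gamma$. The formula for $\mathbf c$ shows, for both $\cG$ and $\cG'$, that
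\begin{equation}\label{eqNull}
\langle x,\gamma\rangle_\chi=0\quad\text{if $x\in L^a$ and $\gamma$ is $a$-null.}
\end{equation}

For $0\le a\le q$, let $\Lambda_a$ be the endomorphism of $\cH^q_m$ that sends $\gamma$ to the class of $\gamma\wedge g^*\omega_Y^a\wedge\omega^{q-a}/q!$. Put $\Lambda_a=\mathrm{id}$ for $a<0$ and $\Lambda_a=0$ for $a>q$.

\begin{lem}\label{lemLambda}
The map $\Lambda_a$ is bounded, symmetric, and semipositive. We have $(\Lambda_a\gamma,\gamma)_\chi=0$ for all $\chi$ if and only if $\gamma$ is $a$-null. Moreover, $\Lambda_a\gamma\in L^aH^q(X,\cP_m)$.
\end{lem}

\begin{proof}
We may assume that $0<a\le q$. We have
$$
(\Lambda_a\gamma,\gamma')_\chi=\langle\gamma\wedge g^*\omega_Y^a\wedge\omega^{q-a}/q!,\gamma'\rangle_\chi .
$$
The right side is the integral of a pointwise Hermitian form with locally bounded coefficients. Locally, $\omega_Y$ is comparable to $\sum\ii\,dy_l\wedge d\overline y_l$ for embedding coordinates $y_l$. So for $\gamma'=\gamma$ the integrand is comparable to $\chi\sum_{|J|=a}|dy_J\wedge\gamma|^2_h\,dV_\omega$. This gives the first two assertions. For boundedness, take $\gamma'=\Lambda_a\gamma$.

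The holomorphic forms $\alpha_{ik}=\partial g^*(u_i-u_k)$ make up a \v Cech cocycle. Up to a constant, it represents $[g^*\omega_Y]\in H^1(X,\Omega^1_X)$. Taking cup products, we see that a constant multiple of
$$
\alpha_{i_0i_1}\wedge\dots\wedge\alpha_{i_{a-1}i_a}\wedge\gamma\wedge\omega^{q-a}
$$
represents $\Lambda_a\gamma$. This cocycle has \v Cech degree $a$.
\end{proof}
\end{step}

\begin{step}[Injectivity]
Let $\alpha\in H^p(Y,R^jg_*\cG)$ satisfy $s\alpha=0$, and put $q=p+j$. Suppose that $\alpha$ is the image of $\alpha_m\in H^p(Y,R^j_m)$. This holds for $m=n$. We show that, after shrinking $S$, the class $\alpha$ comes from $H^p(Y,R^j_{m-1})$. Since $\cG_{-1}=0$, this will prove the theorem.

Represent $\alpha_m$ by $x\in L^pC(\cG_m)$. Choose $\xi\in L^pH^q(X,\cP_m)$ such that $\mathrm{gr}^p\xi$ is the leading term of $\alpha_m$. Apply Lemma \ref{lemSplit} to
$$
A=\Lambda_{p+1}+d\,\Lambda_{p-1}\,d^* .
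$$
After shrinking $S$, we get $\xi=\gamma+A\gamma_1$ with $A\gamma=0$. By Lemma \ref{lemLambda}, this reads
\begin{equation}\label{eqDec}
\xi=\gamma+\xi_1+d\xi',\qquad\xi_1\in L^{p+1}H^q(X,\cP_m),\quad\xi'\in L^{p-1}H^{q-1}(X,\cP_{m+1}).
\end{equation}
Furthermore,
$$
0=(A\gamma,\gamma)_\chi=(\Lambda_{p+1}\gamma,\gamma)_\chi+(\Lambda_{p-1}d^*\gamma,d^*\gamma)_\chi .
$$
So $\gamma$ is $(p+1)$-null and $d^*\gamma$ is $(p-1)$-null.

We compute $\langle sx,s\gamma\rangle_\chi$ in two ways. Since $s\alpha=0$, criterion \eqref{eqZero} gives $sx=x_1+\bD x_2$ with $x_1\in L^{p+1}C(\cG')$ and $x_2\in L^{p-1}C(\cG')$. By \eqref{eqStokes} and \eqref{eqNull},
$$
\langle sx,s\gamma\rangle_\chi=\langle x_1,s\gamma\rangle_\chi+\langle x_2,s\,d^*\gamma\rangle_\chi=0 .
$$
On the other hand, the pairing depends only on the leading term of $x$. By \eqref{eqZero}, this differs from a cocycle representing $\xi$ by an element of $L^{p+1}C(\cP_m)+\bD C(\cP_m)$. After multiplication by $s$, such an element pairs to zero with $s\gamma$, by \eqref{eqNull}, (H1), and (H2). Using \eqref{eqDec}, \eqref{eqAdjoint}, and \eqref{eqNull}, we find that
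\begin{align*}
\langle sx,s\gamma\rangle_\chi=\langle s\xi,s\gamma\rangle_\chi
&=(s\gamma,s\gamma)_\chi+\langle s\xi_1,s\gamma\rangle_\chi+\langle s\xi',s\,d^*\gamma\rangle_\chi\\
&=(s\gamma,s\gamma)_\chi .
\end{align*}
Thus $s\gamma=0$, and so $\gamma=0$ by (iii).

Now \eqref{eqDec} shows that $d\xi'\in L^p$ and that $\mathrm{gr}^p(d\xi')$ is the leading term of $\alpha_m$. By Lemma \ref{lemLift}, we can change $\alpha_m$, without changing $\alpha$, so that its leading term is zero. By Lemma \ref{lemWeight}, it then comes from $H^p(Y,R^j_{m-1})$.
\end{step}
Theorem \ref{thmA} is proved.
\end{proof}

\section{Twists by Nakano semipositive vector bundles}\label{sec7}

\begin{proof}[Proof of Theorem \ref{thmNak}]
Let $(E,h_E)$ be a smooth Hermitian vector bundle that is Nakano semipositive. This property is preserved by restriction to strata and by \'etale pull-back. In Sections \ref{sec5} and \ref{sec6}, replace $(F,h)$ by $(E\otimes F,h_Eh)$, and keep the same ideal sheaves. The bundle $E$ enters in three places.

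First, in an orthonormal frame of $E$ at a point, $\{\gamma,\gamma\}$ is a sum of the corresponding scalar forms. So the pointwise inequalities in Lemmas \ref{lemMass} and \ref{lemLambda} still hold.

Second, the local arguments in Lemma \ref{lemL2} and Proposition \ref{propRes} apply componentwise in a holomorphic frame. In \eqref{eqTerm}, the smooth coefficients of $h_E$ are absorbed into $v$, and the bound $|v|\le C|dz_1\wedge\gamma|$ is unchanged.

Third, the Bochner--Kodaira--Nakano identity in Proposition \ref{propRep} acquires the term $\langle\ii\Theta_{h_E}(E)\Lambda v,v\rangle$. It is nonnegative on $(n,q)$-forms for every K\"ahler metric. So \eqref{eqE1} and \eqref{eqE2} still hold.

This proves the twisted form of Theorem \ref{thmA}. The deductions in Section \ref{sec4} then apply without change.
\end{proof}

\end{document}
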